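\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\ZFF}{Z^{\rm FF}}

\title{A short construction of Liouville Quantum Gravity on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of David, Rhodes and Vargas that constructs Liouville quantum field theory on complex tori. We show that the Seiberg bounds are necessary and sufficient, identify the limit, and derive the Weyl anomaly and modular covariance. The proof covers all $\gamma\in]0,2]$, including the critical value, and assumes no result on Gaussian multiplicative chaos. For $\gamma<2$, the estimate behind the second Seiberg bound also constructs the chaos, by way of Mehler's formula. For $\gamma=2$, the construction reduces to estimates on a single Brownian motion.
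\end{abstract}

{\footnotesize\noindent{\bf Key words or phrases:} Liouville Quantum Gravity, Seiberg bounds, Mehler's formula, critical chaos, modular covariance.}

\tableofcontents

\section{Introduction}

Liouville quantum field theory (LQFT) on a compact surface $(\Sigma,g)$ is the formal measure $e^{-S(X,g)}DX$ on real fields proposed by Polyakov \cite{Pol}. Its action is
\begin{equation}
S(X,g)=\frac1{4\pi}\int_\Sigma\big(|\partial^gX|^2+QR_gX+4\pi\mu e^{\gamma X}\big)\,d\lambda_g,
\qquad \gamma\in]0,2],\quad Q=\frac2\gamma+\frac\gamma2,\quad \mu>0,
\end{equation}
where $R_g$ is the scalar curvature and $\lambda_g$ the volume form. Its correlation functions are the integrals of the products $\prod_ie^{\alpha_iX(z_i)}$.

David, Rhodes and Vargas \cite{DRV} made sense of these integrals on tori, after treating the sphere with Kupiainen \cite{DKRV}. Their main theorem is Theorem 4.3 of \cite{DRV}, which is extended to $\gamma=2$ in Section 5 there. It states that the integrals regularized by circle averages have a finite nonzero limit exactly when the Seiberg bounds $\sum_i\alpha_i>0$ and $\alpha_i<Q$ hold, and it identifies the limit. Our purpose is to give a simpler proof of this theorem (Theorem \ref{th:main} below), together with the Weyl anomaly and the modular covariance that accompany it.

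\medskip
The difficulty lies in the Gaussian multiplicative chaos $e^{\gamma X}d\lambda_g$, introduced by Kahane \cite{Kah}. One must prove its convergence, bound its negative moments, and decide which singularities it integrates. In \cite{DRV} this is done by appealing to \cite{Sha,DKRV,DRSV} and to a further comparison argument at $\gamma=2$.

The shortest earlier route that we know is as follows. For $\gamma<2$, convergence comes from Berestycki's truncated second moment \cite{Ber}. One then develops moment estimates for the chaos, usually through Kahane's comparison inequality (see \cite{Aru,BP}), and argues as in \cite{DKRV}. For $\gamma=2$, Lacoin \cite{Lac} proves convergence for smooth mollifiers, using an auxiliary martingale approximation, its derivative martingale and a decomposition of the covariance from \cite{JSW}. Circle averages are handled by comparison arguments \cite{DRV,HRV,JS}.

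\medskip
The proof below uses only the free field, its Fourier series and its circle averages. It rests on three observations.
\begin{enumerate}
\item The increments of circle averages on a flat torus are exactly scale invariant. This gives both directions of the bound $\alpha_i<Q$. Since $\gamma<Q$ when $\gamma<2$, the case $\alpha=\gamma$ also gives the uniform integrability of the chaos.
\item Circle averaging multiplies each Fourier coefficient by a number in $[-1,1]$. By Mehler's formula it therefore induces a contraction of $L^1(\P)$, and uniform integrability implies convergence at once. For $\gamma<2$ we need no truncation, no second moment and no comparison inequality.
\item For $\gamma=2$ we put a barrier on the circle averages themselves. The circles around two nearby points interfere during at most two units of logarithmic scale. After dropping the barrier there, the Cauchy--Schwarz inequality turns the two-point estimate into a one-point estimate.
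\end{enumerate}

Several ingredients are borrowed. The reduction to a negative moment, the decomposition into scales around a marked point and the proof of the Weyl anomaly follow \cite{DKRV,DRV}. The Brownian motion of circle averages, the size-biasing criterion for uniform integrability and the Fourier martingale are standard \cite{DS,Ber,Aru}. The operator in the second observation is the classical second quantization of a contraction \cite[Chapter 4]{Jan}. It replaces the much more general theorem of Shamov \cite{Sha}, which also deduces convergence from uniform integrability. The recursion for negative moments is of the kind used in \cite{Mol,DS}. At $\gamma=2$, we take from Lacoin \cite{Lac} the use of a second moment under a straight barrier. From the work of Boutaud and Maillard on branching random walks \cite{BM} we take the ideas of starting the barrier late and of using the Green function of the killed process. Lemma \ref{lem:min} adapts the usual first passage argument for such walks.

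\section{Background and notations}

Fix $\tau$ in the upper half-plane. Let $\T=\T_\tau=\C/(\Z+\tau\Z)$, with its flat metric $\hat g_\tau$, area measure $dx$ and total area $A={\rm Im}(\tau)$. The map $(x_1,x_2)\mapsto x_1+\tau x_2$ identifies the model used in \cite{DRV} isometrically with this one. We write $|x-y|$ for the distance, $D(x,r)$ for the open disc, and $\sigma_r$ for the uniform law on the circle of radius $r$ about $0$, projected to $\T$. Choose $r_0>0$ such that every nonzero lattice vector is longer than $10r_0$, and set
$$r_t=r_0e^{-t},\qquad t\ge0 .$$
The letters $C$ and $\kappa$ denote positive constants that may change from line to line. They may depend on $\tau$, $\gamma$, the marked points, their weights and the exponents of moments, but not on scales.

The space $M_+(\T)$ of finite positive measures carries the weak topology. Random measures converge in probability as soon as their integrals against each continuous $f\ge0$ do, because $C(\T)$ is separable. Multiplication by a positive random continuous function preserves this convergence.

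We use two classical facts about Gaussian processes.

\smallskip\noindent{\it Cameron--Martin formula.} If $(Y,(V_a)_a)$ is centered and jointly Gaussian and $F\ge0$, then
$$\E\big[e^YF((V_a)_a)\big]=e^{\E[Y^2]/2}\,\E\big[F((V_a+\E[YV_a])_a)\big].$$

\noindent{\it Chaining} \cite[Sections 1.3 and 2.1]{AT}. Let $V$ be a centered Gaussian process on a compact set $K\subset\R^3$, with $\E[V_a^2]\le\Lambda$ and $\E[(V_a-V_b)^2]\le\Lambda|a-b|$. Then $V$ has a continuous version and $\P(\max|V|\ge y)\le Ce^{-\kappa y^2}$ for $y\ge0$, with constants depending only on $K$ and $\Lambda$.

\section{Green function and Gaussian Free Field}

\subsection{Green function}

Let $G=G_\tau$ be the mean zero solution of $-\triangle G=2\pi(\delta_0-1/A)$. The function $G(x)+\ln|x|$ is smooth near $0$, and we call $\Theta(\tau)$ its value at $0$. Classically $\Theta(\tau)=-\ln2\pi-2\ln|\eta(\tau)|$, where $\eta$ is Dedekind's function \cite[Chapter II]{Lang}. This value plays no role in the proofs.

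In the plane, the mean of $\ln|\cdot|$ over $\partial D(x,r)$ is $\ln(|x|\vee r)$. A function with Laplacian $2\pi/A$ has a mean over $\partial D(x,r)$ that exceeds its value at $x$ by $\pi r^2/2A$. Hence, for $r\le r_0$,
\begin{equation}\label{mean}
\sigma_r*G(x)=G(x)-\ln_+\frac r{|x|}+\frac{\pi r^2}{2A}.
\end{equation}
Put $G_\eps=\sigma_\eps*\sigma_\eps*G$. Averaging once more gives, uniformly in $x$ and $\eps\le r_0$,
\begin{equation}\label{Geps}
\begin{gathered}
G_\eps(x)=\ln\frac1{|x|\vee\eps}+O(1),\\
G_\eps(0)=\ln\frac1\eps+\Theta(\tau)+\frac{\pi\eps^2}A,\qquad
G_\eps(x)=G(x)+\frac{\pi\eps^2}A\quad\text{if }|x|\ge2\eps .
\end{gathered}
\end{equation}

\subsection{The free field and its circle averages}

Let $(e_k)_{k\ge1}$ be the orthogonal basis of nonconstant sines and cosines on $\T$, normalized by $\int|\nabla e_k|^2dx=2\pi$. Let $(\xi_k)$ be independent standard Gaussian variables. The Gaussian Free Field is $X=\sum_k\xi_ke_k\in H^{-1}(\T)$, and its covariance is $G(x-y)$. The circle average $X_\eps=\sigma_\eps*X$ has covariance $G_\eps(x-y)$, and
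\begin{equation}\label{fourier}
X_\eps=\sum_k\rho_k(\eps)\xi_ke_k,\qquad \rho_k(\eps)\in[-1,1],\qquad\lim_{\eps\to0}\rho_k(\eps)=1,
\end{equation}
since $\rho_k(\eps)$ is the $\sigma_\eps$-mean of a cosine. We set
$$B^x_t=X_{r_t}(x)-X_{r_0}(x).$$

\begin{lemma}\label{lem:gff}
1) Let $r<r'\le r_0$. Then $X_r(x)-X_{r'}(x)$ is uncorrelated with the difference of two circle averages if both circles avoid $D(x,r')$, or if both lie in the closure of $D(x,r)$.

\noindent 2) Each $B^x$ is a standard Brownian motion. For $z\in\T$ and $u\ge0$,
$$\big(B^{z+e^{-u}x}_{u+t}-B^{z+e^{-u}x}_u\big)_{|x|\le r_0,\,t\ge0}\ \overset{law}{=}\ \big(B^x_t\big)_{|x|\le r_0,\,t\ge0}.$$

\noindent 3) The field $X_r(x)$, $0<r\le r_0$, has a jointly continuous version. The variables
$$O_*=\sup_{x\in\T,\ r_2\le r\le r_0}|X_r(x)|,\qquad
O_u(z)=\sup_{|x-z|\le r_u,\ r_{u+2}\le r\le r_u}|X_r(x)-X_{r_u}(z)|$$
have tails at most $Ce^{-\kappa y^2}$, uniformly in $u$ and $z$.
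\end{lemma}

\begin{proof}
Let $\omega,\omega'$ be the uniform laws on two circles. By \eqref{mean}, the covariance of $X_r(x)-X_{r'}(x)$ and $X(\omega)-X(\omega')$ is
$$\int\ln\frac{r'\vee|y-x|}{r\vee|y-x|}\,(\omega-\omega')(dy).$$
The integrand is constant for $|y-x|\ge r'$ and for $|y-x|\le r$, which gives 1). The formula yields $\E[B_s^xB_t^x]=s\wedge t$, and it is invariant under translations and dilations, which gives 2).

By \eqref{mean} again, $\sigma_r*G$ is $C/r$-Lipschitz. Matching the points of two circles by their angle, we get
$$\E\big[(X_r(x)-X_{r'}(x'))^2\big]\le C\,\frac{|x-x'|+|r-r'|}{r\wedge r'}.$$
This bound is also invariant under dilations, so chaining gives 3).
\end{proof}

\subsection{Gaussian multiplicative chaos}

If $\gamma<2$, put $a_\eps=n_t=1$. If $\gamma=2$, restrict to $\eps<1$ and put $a_\eps=(\frac\pi2\ln\frac1\eps)^{1/2}$ and $n_t=\sqrt{1+t}$. Define
$$M_\eps=a_\eps\,\eps^{\gamma^2/2}e^{\gamma(X_\eps-\frac Q2\ln A)}dx,\qquad
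N_t=n_t\,e^{\gamma B^x_t-\gamma^2t/2}dx,\qquad m_t=N_t(D(0,r_0)).$$
Then $M_{r_t}=b_te^{\gamma X_{r_0}}N_t$, where $b_t>0$ is deterministic, continuous, and has a finite positive limit as $t\to\infty$. Thus $M_\eps$ converges if and only if $N_t$ does.

For $0\le u\le t$, Lemma \ref{lem:gff} shows that
$$m^{z,u}_t=e^{2u}n_{t-u}\int_{D(z,r_u)}e^{\gamma(B^x_t-B^x_u)-\gamma^2(t-u)/2}dx$$
has the law of $m_{t-u}$. On $D(z,r_u)$ we have $|X_{r_u}(x)-B^z_u|\le R_u(z):=O_u(z)+O_*$. Also $\gamma Q=2+\gamma^2/2$ and $1\le n_t/n_{t-u}\le\sqrt{1+u}$. Therefore
\begin{equation}\label{scaling}
\kappa\,e^{-\gamma R_u(z)}\le\frac{M_{r_t}(D(z,r_u))}{e^{\gamma(B^z_u-Qu)}\,m_t^{z,u}}\le C\sqrt{1+u}\;e^{\gamma R_u(z)} .
\end{equation}
Every exponential moment of $R_u(z)$ is bounded in $u$ and $z$.

\begin{proposition}\label{prop:gmc}
Let $\gamma\in]0,2]$.

\noindent a) We have $\sup_t\E[m_t^{1/2}]<\infty$.

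\noindent b) As $\eps\to0$, $M_\eps$ converges in probability to a measure $M=M_{\gamma,\tau}$, and $\P(M\neq0)>0$.
\end{proposition}

The case $\gamma=2$ is proved in Section \ref{sec:crit}, using only Lemma \ref{lem:gff}. For $\gamma<2$, part a) holds because $\E[m_t]=\pi r_0^2$. Part b) will follow from the next lemma, whose proof uses only part a).

\begin{lemma}\label{lem:ins}
Let $\alpha<Q$. There is $p\in]0,1[$ such that, for all $z$, all $\eps=r_t$ and all integers $0\le k\le t$,
$$\E\Big[\Big(\int_{D(z,r_k)}e^{\gamma\alpha G_\eps(x-z)}M_\eps(dx)\Big)^p\Big]\le Ce^{-\kappa k}.$$
\end{lemma}

\begin{proof}
Since $G_\eps$ is bounded below, we may assume $\alpha\ge0$. By \eqref{Geps}, the integral is at most
$$C\sum_{u=k}^{\lfloor t\rfloor}e^{\gamma\alpha u}M_\eps(D(z,r_u)).$$
Choose $p\le1/6$ with $\frac32\gamma p<Q-\alpha$. Apply H\"older's inequality with three equal exponents to the factors involving $B^z_u$, $R_u(z)$ and $m^{z,u}_t$ in \eqref{scaling}. With Proposition \ref{prop:gmc} a), this gives
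$$\E\big[\big(e^{\gamma\alpha u}M_\eps(D(z,r_u))\big)^p\big]\le C(1+u)\,e^{-\gamma p(Q-\alpha-\frac32\gamma p)u}.$$
Now sum over $u$, using the subadditivity of $y\mapsto y^p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gmc} b) for $\gamma<2$]
By the Cameron--Martin formula and translation invariance,
$$\E\big[M_\eps(\T);\,M_\eps(\T)>y\big]=\E[M_\eps(\T)]\;\P\Big(\int_\T e^{\gamma^2G_\eps}dM_\eps>y\Big).$$
The first factor is bounded. The last integral is tight: on $D(0,r_0)$ use Lemma \ref{lem:ins} with $\alpha=\gamma<Q$, and elsewhere $G_\eps$ is bounded. So $(M_\eps(\T))_{\eps\le r_0}$ is uniformly integrable.

Fix a continuous $f\ge0$ and set
$$W_\eps=\int f\,e^{\gamma X_\eps-\frac{\gamma^2}2G_\eps(0)}dx,\qquad
W^\ell=\int f\,\exp\Big(\sum_{k\le\ell}\big(\gamma\xi_ke_k-\tfrac{\gamma^2}2e_k^2\big)\Big)dx .$$
By \eqref{Geps}, $M_\eps(f)$ is $W_\eps$ times a deterministic factor with a positive limit. Let $\xi'$ be an independent copy of $\xi$. For $U=U(\xi)\in L^1(\P)$, define
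$$P_\eps U=\E\Big[U\Big(\big(\rho_k(\eps)\xi_k+\sqrt{1-\rho_k(\eps)^2}\,\xi'_k\big)_k\Big)\,\Big|\,\xi\Big].$$
The argument of $U$ has the law of $\xi$, so $P_\eps$ is a contraction of $L^1(\P)$. Integrating out $\xi'$ gives
\begin{equation}\label{mehler}
P_\eps W^\ell=\int f\,\exp\Big(\sum_{k\le\ell}\big(\gamma\rho_k(\eps)\xi_ke_k-\tfrac{\gamma^2}2\rho_k(\eps)^2e_k^2\big)\Big)dx=\E[W_\eps\,|\,\xi_1,\dots,\xi_\ell].
\end{equation}
As $\eps\to0$, the middle term tends to $W^\ell$ in $L^1$ by dominated convergence. Conditional expectations and $L^1$ limits preserve uniform integrability. Hence the martingale $(W^\ell)$ is uniformly integrable, and it converges in $L^1$ to some $W$ of mean $\int f\,dx$.

Letting $\ell\to\infty$ in \eqref{mehler} yields $W_\eps=P_\eps W$. Therefore
$$\|W_\eps-W\|_1\le2\|W-W^\ell\|_1+\|P_\eps W^\ell-W^\ell\|_1 .$$
Let $\eps\to0$ and then $\ell\to\infty$.
\end{proof}

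\begin{lemma}\label{lem:neg}
For every $s>0$ we have $\sup_t\E[m_t^{-s}]<\infty$.
\end{lemma}

\begin{proof}
Put $\theta(\delta)=\sup_t\P(m_t\le\delta)$. By Proposition \ref{prop:gmc} b) and translation invariance, the limit of $N_t$ charges the open disc $D(0,r_0)$ with positive probability. On a bounded interval of $t$, the infimum of $m_t$ is positive by continuity. Hence $\theta(0+)<1$.

Let $y_1,y_2,y_3$ be equally spaced on $\partial D(0,r_0/2)$, and let $Y=\kappa e^{-2\gamma O_*}$ with $\kappa$ small enough. Then $m_t\ge Y$ for $t\le2$, and $m_t\ge Y\max_im_t^{y_i,2}$ for $t\ge2$. The discs $D(y_i,2r_2)$ are disjoint, so the three variables $m_t^{y_i,2}$ are independent by Lemma \ref{lem:gff}. Thus
$$\theta(\delta^2)\le\P(Y\le\delta)+\theta(\delta)^3,\qquad 0<\delta\le1 .$$
Letting $\delta\to0$ forces $\theta(0+)=0$. Moreover $\theta_j=\theta(e^{-2^j})$ satisfies $\theta_{j+1}\le Ce^{-\kappa4^j}+\theta_j^3$. Choose $j_0$ such that $\theta_{j_0}\le1/4$ and $Ce^{-\kappa4^j}\le2^{-2-3^{j+1}}$ for $j\ge j_0$. By induction, $\theta_j\le2^{-1-3^{j-j_0}}$ for $j\ge j_0$. Hence $\sum_je^{s2^{j+1}}\theta_j<\infty$, which proves the lemma.
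\end{proof}

\section{Liouville Quantum Gravity on tori}

Fix $\gamma\in]0,2]$, $\mu>0$, distinct points $z_1,\dots,z_n\in\T$ and real weights $\alpha_1,\dots,\alpha_n$.

\subsection{Definition and convergence of the partition function}

Let $g=e^\varphi\hat g_\tau$ with $\varphi\in H^1(\T)$, and put $\varphi_\eps=\sigma_\eps*\varphi$. The free field normalization is
$$\ZFF(g)=\frac{\exp\big(\frac1{96\pi}\int|\nabla\varphi|^2dx\big)}{\sqrt{{\rm Im}(\tau)}\,|\eta(\tau)|^2}.$$
For $c\in\R$, the regularized Liouville field and measure are
$$\phi_\eps=c+X_\eps+\tfrac Q2(\varphi_\eps-\ln A),\qquad \mathcal L_\eps=a_\eps\,\eps^{\gamma^2/2}e^{\gamma\phi_\eps}dx .$$
Since $R_g\,d\lambda_g=-\triangle\varphi\,dx$, the curvature term of the action is $-\frac Q{4\pi}X(\triangle\varphi)$. Here $X(\triangle\varphi)$ is a centered Gaussian variable of variance $2\pi\int|\nabla\varphi|^2dx$. For a measurable $F\ge0$ on $H^{-1}(\T)\times M_+(\T)$, set
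\begin{equation}\label{defPi}
\Pi(g,F,\eps)=\ZFF(g)\int_\R\E\Big[F(\phi_\eps,\mathcal L_\eps)\prod_i\eps^{\alpha_i^2/2}e^{\alpha_i\phi_\eps(z_i)}\,
e^{\frac Q{4\pi}X(\triangle\varphi)-\mu\mathcal L_\eps(\T)}\Big]dc .
\end{equation}
When this is finite for $F=1$, it extends linearly to bounded $F$.

\begin{theorem}{\bf (Weyl anomaly)}\label{th:weyl}
For every $\eps$ and every measurable $F\ge0$,
$$\Pi(g,F,\eps)=\exp\Big(\frac{1+6Q^2}{96\pi}\int|\nabla\varphi|^2dx\Big)\,\Pi(\hat g_\tau,F,\eps).$$
\end{theorem}

\begin{proof}
Apply the Cameron--Martin formula to $\frac Q{4\pi}X(\triangle\varphi)$. It produces the factor $\exp(\frac{Q^2}{16\pi}\int|\nabla\varphi|^2dx)$. It also shifts $X_\eps$ by $-\frac Q2(\varphi_\eps-\bar\varphi)$, where $\bar\varphi$ is the mean of $\varphi$. This cancels $\varphi_\eps$ in $\phi_\eps$, and a translation of $c$ removes $\bar\varphi$.
\end{proof}

It is therefore enough to treat the flat metric. Put
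$$H=\sum_i\alpha_iG(\cdot-z_i),\qquad
C_\tau(\mathbf z)=\sum_{i<j}\alpha_i\alpha_jG(z_i-z_j)+\frac{\Theta(\tau)}2\sum_i\alpha_i^2-\frac Q2\ln A\sum_i\alpha_i .$$

\begin{theorem}{\bf (Convergence of the partition function)}\label{th:main}

\noindent 1) If $\sum_i\alpha_i\le0$, then $\Pi(\hat g_\tau,1,\eps)=+\infty$ for every $\eps$.

\noindent 2) If $\sum_i\alpha_i>0$ and $\alpha_i\ge Q$ for some $i$, then $\Pi(\hat g_\tau,1,\eps)\to0$ as $\eps\to0$.

\noindent 3) If $\sum_i\alpha_i>0$ and $\alpha_i<Q$ for all $i$, then $\nu=e^{\gamma H}M$ is almost surely a finite nonzero measure. The formula
\begin{equation}\label{limit}
\Pi(\hat g_\tau,F)=\ZFF(\hat g_\tau)e^{C_\tau(\mathbf z)}\int_\R e^{c\sum_i\alpha_i}\,
\E\Big[F\big(c+X+H-\tfrac Q2\ln A,\ e^{\gamma c}\nu\big)\,e^{-\mu e^{\gamma c}\nu(\T)}\Big]dc
\end{equation}
is well defined for all bounded measurable $F$, and $0<\Pi(\hat g_\tau,1)<\infty$. For every bounded continuous $F$, we have $\Pi(\hat g_\tau,F,\eps)\to\Pi(\hat g_\tau,F)$ as $\eps\to0$.
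\end{theorem}

\begin{proof}
Set
$$s=\frac1\gamma\sum_i\alpha_i,\qquad H_\eps=\sum_i\alpha_iG_\eps(\cdot-z_i),\qquad\nu_\eps=e^{\gamma H_\eps}M_\eps,\qquad Z_\eps=\nu_\eps(\T)\in]0,\infty[.$$
Apply the Cameron--Martin formula to $\sum_i\alpha_iX_\eps(z_i)$, which shifts $X_\eps$ by $H_\eps$. Then substitute $y=e^{\gamma c}Z_\eps$. This gives
\begin{equation}\label{reduced}
\Pi(\hat g_\tau,F,\eps)=K_\eps\int_0^\infty y^{s-1}e^{-\mu y}\,
\E\Big[Z_\eps^{-s}F\Big(\frac1\gamma\ln\frac y{Z_\eps}+X_\eps+H_\eps-\frac Q2\ln A,\ \frac{y\,\nu_\eps}{Z_\eps}\Big)\Big]dy ,
\end{equation}
where
$$K_\eps=\frac{\ZFF(\hat g_\tau)}\gamma\exp\Big(\frac12\sum_{i,j}\alpha_i\alpha_jG_\eps(z_i-z_j)+\frac{\ln\eps}2\sum_i\alpha_i^2-\frac Q2\ln A\sum_i\alpha_i\Big).$$
By \eqref{Geps}, $K_\eps\to\gamma^{-1}\ZFF(\hat g_\tau)e^{C_\tau(\mathbf z)}$. If $s\le0$ and $F=1$, the integral in \eqref{reduced} diverges at $y=0$. This proves 1).

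From now on $s>0$ and $\eps=r_t$. Take a fixed disc $D(z,r_u)$ whose closure contains no marked point. There $H_\eps$ is uniformly bounded, so $Z_\eps\ge\kappa M_\eps(D(z,r_u))$. By \eqref{scaling}, Lemma \ref{lem:neg} and H\"older's inequality,
\begin{equation}\label{ui}
\limsup_{\eps\to0}\E[Z_\eps^{-2s}]<\infty .
\end{equation}
So $Z_\eps^{-s}$ is uniformly integrable for small $\eps$, and we only need limits in probability. Below, $k$ is an integer large enough for the discs $D(z_i,r_k)$ to have disjoint closures.

\smallskip
Suppose that $\alpha_i\ge Q$. For $k\le u\le t$, \eqref{Geps} gives $e^{\gamma H_\eps}\ge\kappa e^{\gamma Qu}$ on $D(z_i,r_u)$. Then \eqref{scaling} gives
$$Z_\eps\ge e^{\gamma B_u^{z_i}}Y_{u,t},\qquad Y_{u,t}=\kappa\,e^{-\gamma R_u(z_i)}m_t^{z_i,u}.$$
Lemma \ref{lem:neg} implies $\E[1/Y_{u,t}]\le C$, so $\P(Y_{u,t}\le u^{-2})\le Cu^{-2}$. Hence, for every $y>0$,
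$$\P(Z_\eps\le y)\le\frac Ck+\P\big(e^{\gamma B^{z_i}_u}\le yu^2\text{ for all integers }u\in[k,t]\big).$$
The last term tends to $0$ as $t\to\infty$, because $\limsup_uB^{z_i}_u/\sqrt u=+\infty$ almost surely along the integers. Letting $k\to\infty$ shows that $Z_\eps\to\infty$ in probability. This proves 2).

\smallskip
Suppose now that $\alpha_i<Q$ for all $i$. By Lemma \ref{lem:ins} with $\alpha=0$ and Fatou's lemma, $M$ does not charge the marked points. Choose an increasing sequence of continuous functions $\chi_k:\T\to[0,1]$ that vanish near the marked points and equal $1$ outside $\bigcup_iD(z_i,r_k)$. By \eqref{Geps} and Proposition \ref{prop:gmc}, $\chi_k\nu_\eps\to\chi_k\nu$ in probability. By Lemma \ref{lem:ins}, there is $p>0$ with
$$\E\big[\nu_\eps(1-\chi_k)^p\big]\le Ce^{-\kappa k}\qquad\text{for all }t\ge k .$$
The same bound holds for $\nu$: apply Fatou's lemma to $\nu_\eps(\chi_l-\chi_k)$ and let $l\to\infty$. Thus $\nu$ is finite and $\nu_\eps\to\nu$ in probability. By \eqref{ui}, $\E[\nu(\T)^{-2s}]<\infty$, so $\nu\neq0$ almost surely.

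Finally, $X_\eps+H_\eps\to X+H$ in $H^{-1}(\T)$, since the multipliers in \eqref{fourier} are bounded and tend to $1$. For bounded continuous $F$, the expectation in \eqref{reduced} therefore converges for each $y$, and it is bounded uniformly in $y$. By dominated convergence, \eqref{reduced} tends to the same expression with $X,H,\nu,\nu(\T)$ in place of $X_\eps,H_\eps,\nu_\eps,Z_\eps$. This expression is finite and positive for $F=1$. Undoing the substitution gives \eqref{limit}.
\end{proof}

\begin{remark}
Our conventions give the same limits as those of \cite{DRV}. Centering $X$ in the metric $g$ adds a random constant, which the integral over $c$ absorbs. If $\varphi$ is continuous, one may use $\varphi$ instead of $\varphi_\eps$ in $\phi_\eps$. This adds a uniform $o(1)$ to $H_\eps$ and to $\ln K_\eps$, and the proof is unchanged.

Continuity of $F$ is needed for the convergence in 3), though not for \eqref{limit}. For instance, $\phi_\eps$ is a continuous function, whereas the limiting field almost surely is not.
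\end{remark}

\subsection{Main properties}

Assume the Seiberg bounds, that is, the hypothesis of 3). The limit of \eqref{reduced} for $F=1$ is
$$\Pi(\hat g_\tau,1)=\gamma^{-1}\Gamma(s)\,\mu^{-s}\,\ZFF(\hat g_\tau)\,e^{C_\tau(\mathbf z)}\,\E[\nu(\T)^{-s}],\qquad s=\frac1\gamma\sum_i\alpha_i .$$
The dependence on $\mu$ is the KPZ scaling law.

Let $\psi(\tau)=\frac{a\tau+b}{c\tau+d}$ belong to ${\rm PSL}_2(\Z)$. The similarity $\widetilde\psi(z)=(c\tau+d)z$ maps $\T_{\psi(\tau)}$ onto $\T_\tau$. Its ratio is $\lambda=|c\tau+d|=|\psi'(\tau)|^{-1/2}$. We now take the marked points in $\T_{\psi(\tau)}$ and display them in the notation.

\begin{theorem}{\bf (Modular covariance)}
Let $\triangle_\alpha=\frac\alpha2(Q-\frac\alpha2)$. For bounded measurable $F$, put
$F_\psi(\phi,\mathcal L)=F(\phi\circ\widetilde\psi+Q\ln\lambda,\ \widetilde\psi^{-1}_*\mathcal L)$. Then
$$\Pi^{\mathbf z}(\hat g_{\psi(\tau)},F)=\Big(\prod_i|\psi'(\tau)|^{-\triangle_{\alpha_i}}\Big)\,\Pi^{\widetilde\psi(\mathbf z)}(\hat g_\tau,F_\psi).$$
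\end{theorem}

Taking $F=1$ gives the covariance of the correlation functions. Dividing by that case gives the modular invariance of the joint law of the Liouville field and measure.

\begin{proof}
Uniqueness of the Green function gives $G_{\psi(\tau)}=G_\tau\circ\widetilde\psi$. Hence $\Theta(\psi(\tau))=\Theta(\tau)-\ln\lambda$, and we may take $X\circ\widetilde\psi$ as the free field on $\T_{\psi(\tau)}$. Its circle average of radius $\eps$ is exactly $X_{\lambda\eps}\circ\widetilde\psi$. Let $M'_\eps$ be the corresponding measure. Since ${\rm Im}(\psi(\tau))=A/\lambda^2$ and $\gamma Q-2=\gamma^2/2$,
$$\widetilde\psi_*M'_\eps=\frac{a_\eps}{a_{\lambda\eps}}\,M_{\lambda\eps},\qquad\text{so}\qquad\widetilde\psi_*M_{\gamma,\psi(\tau)}=M_{\gamma,\tau}.$$
The same identities give $C_{\psi(\tau)}(\mathbf z)=C_\tau(\widetilde\psi(\mathbf z))+2\ln\lambda\sum_i\triangle_{\alpha_i}$. The factor $\ZFF(\hat g_\tau)$ is invariant, by the classical rule $|\eta(\psi(\tau))|^2=\lambda|\eta(\tau)|^2$. Now substitute in \eqref{limit}.
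\end{proof}

\section{The case \texorpdfstring{$\gamma=2$}{gamma=2}}\label{sec:crit}

The proof for $\gamma<2$ is complete. It remains to prove Proposition \ref{prop:gmc} for $\gamma=2$. Put
$$\beta^x_t=2t-B^x_t,\qquad\underline\beta_t=\min_{x\in\T}\beta^x_t,\qquad\text{so that}\qquad N_t=\sqrt{1+t}\;e^{2t-2\beta^x_t}dx .$$
Let $w$ be a standard Brownian motion. The Cameron--Martin formula reads
\begin{equation}\label{tilt}
\E\big[e^{2t-2\beta^x_t}F((\beta^x_s)_{s\le t})\big]=\E\big[F((w_s)_{s\le t})\big].
\end{equation}
By the reflection principle, Brownian motion started at $a>0$ and killed at $0$ has density
$$p_t(a,b)=(2\pi t)^{-1/2}\big(e^{-(a-b)^2/2t}-e^{-(a+b)^2/2t}\big),\qquad b>0.$$
It survives until time $t$ with probability $S_t(a)=\P(|w_t|<a)$. We set $S_t(a)=0$ for $a\le0$. For $a,b>0$, these formulas give
\begin{equation}\label{bm}
\begin{gathered}
p_t(a,b)\le\frac{ab}{t^{3/2}},\qquad\int_0^\infty p_t(a,b)\,dt=2(a\wedge b),\\
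S_t(a)\le\frac{1+a}{\sqrt{1+t}},\qquad\lim_{t\to\infty}\sqrt t\,S_t(a)=a\sqrt{2/\pi}.
\end{gathered}
\end{equation}

We need two lemmas. The first shows that a barrier can be imposed at little cost.

\begin{lemma}\label{lem:min}
For $q\ge1$, the event $\mathcal A_q=\{\underline\beta_t>-q\text{ for all }t\}$ satisfies $\P(\mathcal A_q^c)\le Ce^{-q}$. Moreover $\underline\beta_t\to+\infty$ almost surely.
\end{lemma}

The second shows that, under a high barrier started at time $v$, the mass is almost determined at time $v$. For $L\in\R$ and $2\le v\le u\le t$, set
\begin{align*}
\Phi^x_t&=\sqrt{1+t}\;e^{2t-2\beta^x_t}\,\ind\{\beta^x>L\text{ on }[v,t]\},\\
\Psi^x_{t,u}&=\sqrt{1+t}\;e^{2u-2\beta^x_u}\,S_{t-u}(\beta^x_u-L)\,\ind\{\beta^x>L\text{ on }[v,u-2]\}.
\end{align*}
The last indicator equals $1$ if $u<v+2$. By \eqref{tilt}, $\Psi^x_{t,u}$ is obtained from $\Phi^x_t$ by dropping the barrier on $]u-2,u[$ and integrating out the increments of $\beta^x$ after time $u$. In particular $\Psi^x_{t,v}=\E[\Phi^x_t\,|\,\beta^x_v]$.

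\begin{lemma}\label{lem:L2}
Let $f:\T\to[0,1]$ be measurable and vanish outside a disc $D$ of radius $r_2$. Then, with $C$ independent of $v$ and $L$,
$$\limsup_{t\to\infty}\E\Big[\Big(\int f(x)\,(\Phi^x_t-\Psi^x_{t,v})\,dx\Big)^2\Big]\le Ce^{-2L}.$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:gmc} for $\gamma=2$]
By \eqref{tilt} and \eqref{bm}, $\E[m_t;\mathcal A_q]\le C\sqrt{1+t}\,S_t(q)\le Cq$. With Lemma \ref{lem:min}, this gives $\P(m_t>e^q)\le Cqe^{-q}$ for $q\ge1$, which proves a).

Let $f$ be as in Lemma \ref{lem:L2}. For fixed $v$ and $L$, \eqref{bm} and dominated convergence give
\begin{equation}\label{cond}
\int f(x)\Psi^x_{t,v}\,dx\ \xrightarrow[t\to\infty]{}\ \sqrt{2/\pi}\int f(x)\,(\beta^x_v-L)_+\,e^{2v-2\beta^x_v}dx\qquad\text{in }L^2(\P).
\end{equation}
Given $\delta>0$, first choose $L$ so that the bound in Lemma \ref{lem:L2} is less than $\delta^3$. Then use Lemma \ref{lem:min} to choose $v$ so that $\underline\beta>L$ on $[v,\infty[$ with probability at least $1-\delta$. On that event $N_t(f)=\int f\Phi^x_t\,dx$ for all $t\ge v$. For large $t$, $N_t(f)$ is therefore within $\delta$ of the limit in \eqref{cond} with probability at least $1-2\delta$. So $N_t(f)$ is Cauchy in probability. A partition of unity extends this to all continuous $f$.

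Finally, take $v=2$, $L=0$ and $f=\ind_D$. By Lemma \ref{lem:L2} and \eqref{cond}, $\int_D\Phi^x_t\,dx$ is bounded in $L^2$ for large $t$, and its mean has a positive limit. This integral is at most $N_t(\T)$. By the Paley--Zygmund inequality, the limit of $N_t$ is nonzero with positive probability. This proves b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:min}]
Let $\Omega_q=\{O_*<q/8\}$, so that $\P(\Omega_q^c)\le Ce^{-\kappa q^2}$. On $\Omega_q$ we have $\underline\beta>-q$ on $[0,2]$. For $L\ge-q$ and an integer $k\ge1$, let
$$E_k=\Omega_q\cap\{\underline\beta>-q\text{ on }[0,k]\}\cap\Big\{\min_{[k+1,k+2]}\underline\beta\le L\Big\}.$$
Cover $\T$ by at most $Ce^{2k}$ discs $D(z,r_{k+1})$. For each center $z$, put
$$V_z=\sup\big\{|X_{r_s}(x)-X_{r_k}(z)|:\ x\in D(z,r_{k+1}),\ k+1\le s\le k+2\big\}\le O_k(z).$$
All circles here lie in the closure of $D(z,r_k)$, because $2r_{k+1}<r_k$. By Lemma \ref{lem:gff}, $V_z$ is independent of $(\beta^z_s)_{s\le k}$.

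For $x$ and $s$ as in this supremum, $\beta^z_k\le\beta^x_s+V_z+2O_*$. So on $E_k$ some center $z$ satisfies $\beta^z>-q$ on $[0,k]$ and $\beta^z_k\le L+q/4+V_z$. For any $\ell\ge-q$, \eqref{tilt} and \eqref{bm} give
$$\P\big(\beta^z>-q\text{ on }[0,k],\ \beta^z_k\le\ell\big)=e^{-2k}\int_0^{q+\ell}e^{2(b-q)}p_k(q,b)\,db\le\frac{q(q+\ell)e^{2\ell-2k}}{k^{3/2}} .$$
Take $\ell=L+q/4+V_z$, integrate over $V_z$ and sum over the centers. We obtain
$$\P(E_k)\le Cq(2q+L)\,e^{2L+q/2}\,k^{-3/2}.$$

First let $L=-q$. By considering the first time $\underline\beta$ hits $-q$, we see that the $E_k$ cover $\Omega_q\setminus\mathcal A_q$. Hence $\P(\mathcal A_q^c)\le Ce^{-\kappa q^2}+Cq^2e^{-3q/2}\le Ce^{-q}$. For general $L$, the Borel--Cantelli lemma shows that, almost surely on $\Omega_q\cap\mathcal A_q$, we have $\underline\beta_t>L$ for all large $t$. Let $L\to\infty$ and then $q\to\infty$.
\end{proof}

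\begin{proof}[Proof of Lemma \ref{lem:L2}]
Expand the square as an integral over $x,y\in D$.

Suppose first that $|x-y|\ge2r_v$. The discs $D(x,r_v)$ and $D(y,r_v)$ are disjoint. Since $3r_2<r_0$, the four circles that define $\beta^x_v$ and $\beta^y_v$ avoid both discs. By Lemma \ref{lem:gff}, the increments of $\beta^x$ after $v$, those of $\beta^y$ after $v$, and the pair $(\beta^x_v,\beta^y_v)$ are independent. Conditioning on this pair shows that $(x,y)$ contributes zero.

For the remaining $(x,y)$, the contribution is at most $\E[\Phi^x_t\Phi^y_t]+\E[\Psi^x_{t,v}\Psi^y_{t,v}]$. Put
$$I_u=e^{-2u}\,\E[(\Psi^x_{t,u})^2],$$
which does not depend on $x$. By Cauchy--Schwarz, the second term is at most $e^{2v}I_v$.

For the first term, let $|x-y|=2r_u$ with $v<u<t$. The circles about $x$ or $y$ of radius $r_u$, or of radius in $[r_{u-2},r_0]$, avoid the two disjoint discs $D(x,r_u)$ and $D(y,r_u)$, because $r_{u-2}>3r_u$. So the increments of $\beta^x$ and of $\beta^y$ after $u$ are independent of each other and of the values of both processes on $[0,u-2]\cup\{u\}$. Drop the barrier on $]u-2,u[$, integrate out these increments, and apply Cauchy--Schwarz:
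$$\E[\Phi^x_t\Phi^y_t]\le\E[\Psi^x_{t,u}\Psi^y_{t,u}]\le e^{2u}I_u .$$
If $|x-y|\le2r_t$, the same bound holds with $u=t$, since $\Phi^x_t\le\Psi^x_{t,t}$. In polar coordinates, the second moment in the lemma is therefore at most
\begin{equation}\label{second}
C\Big(I_v+I_t+\int_v^tI_u\,du\Big).
\end{equation}

By \eqref{tilt}, \eqref{bm} and the inequality $(1+a)^2e^{-2a}\le Ce^{-a}$ for $a\ge0$,
$$I_u\le Ce^{-2L}\,\frac{1+t}{1+t-u}\,J_u,\qquad J_u=\E\big[e^{-|w_u-L|};\ w>L\text{ on }[v,u-2]\big]\le1 .$$
For $u>v+2$, use $e^{-|w_u-L|}\le e^{-|w_{u-2}-L|}e^{|w_u-w_{u-2}|}$ to get
$$J_u\le C\,\E\Big[\int_0^\infty p_{u-v-2}(w_v-L,b)\,e^{-b}\,db;\ w_v>L\Big].$$
The first line of \eqref{bm} now gives two bounds. First, $\int_v^\infty J_u\,du\le C$, uniformly in $v$ and $L$. Second, $J_u=O(u^{-3/2})$ for fixed $v$ and $L$.

Let $t\ge2v$. By the first bound and $J_v\le1$, we have $I_v+\int_v^{t/2}I_u\,du\le Ce^{-2L}$. By the second, $I_t+\int_{t/2}^tI_u\,du=O(t^{-1/2}\ln t)$, which tends to $0$. Inserting these in \eqref{second} proves the lemma.
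\end{proof}

\end{document}
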